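\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\MMS}{{\sf MMS}}
\newcommand{\shift}{\mathtt{DensityShift}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{\bfseries Maximin Shares for Many Agents under\\ Generalized Assignment Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximin share (\MMS) fairness for indivisible goods under generalized assignment constraints: each agent has her own additive values, her own sizes, and a budget on the total size of her bundle. Without budgets, recent work shows that every agent can receive a $1-\eps$ fraction of her share once there are enough agents. With budgets, the best known constant is $1/2$ when the sizes are common to all agents (Hummel 2024), and it is smaller when they are not.

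We show that, with many agents, budgets cost one good per agent, and that this loss is unavoidable. A randomized polynomial-time algorithm gives every agent a $1-\eps$ fraction of her share up to one good, and gives all but an $\eps$ fraction of the agents this much outright. On the other hand, for any number $n\ge4$ of agents, there are instances in which some agent must lose a third of her share. Our bounds determine the optimal guarantee in two settings: (i) it tends to $1-1/k$ when no good is worth more than $1/k$ of a share, for every integer $k\ge3$, and (ii) it equals $2/3$ for binary values. For unrestricted values we prove a guarantee of $1/2-\eps$ for many agents; here a gap between $1/2$ and $2/3$ remains.
\end{abstract}

\section{Introduction}
The maximin share of Budish~\cite{Bud11} is a standard benchmark for dividing indivisible goods. It is the value that an agent could secure by splitting the goods into $n$ bundles, one per agent, and receiving the worst of them. Even under additive valuations, it may be impossible to give all agents their full shares~\cite{KPW18,FST21}. One therefore asks for the largest fraction that can be guaranteed. For large populations this question was recently answered by Feige and Grinberg~\cite{FG26} and by Lin et al.~\cite{LLTWZ26}: the fraction tends to one as the number of agents grows.

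These results allow an agent to take any bundle, whereas large allocation problems usually come with capacities. Consider a university that distributes project slots among its students. Each student has a limited number of hours, and the time that a project takes depends on who carries it out. A student's share should then be computed from workloads that she can manage, and the bundle she receives must be manageable as well.

Formally, each agent $a$ has a value $v_a(g)$ and a size $s_a(g)$ for every good $g$, and she can receive a bundle only if its total size is at most her budget $B_a$. These are the \emph{generalized assignment constraints} of Barman et al.~\cite{BKSS23}. When the sizes are the same for all agents, one obtains the \emph{budget constraints} of Wu et al.~\cite{WLG21}.

Under budget constraints, Deng and Li~\cite{DL} proved that $1/3$ of the maximin share can always be guaranteed and that more than $3/4$ cannot. Hummel~\cite{Hum24} raised the guarantee to $n/(2n-1)$, which tends to $1/2$. His argument needs a bundle that fits the smallest budget to fit every agent, so it does not apply to agent-specific sizes. For those, the only stated guarantees we know are inherited from XOS valuations, such as $3/13$~\cite{AMSS23} and $4/17$~\cite{FG25}. This leaves open how much of the maximin share can be guaranteed to many agents with budgets and, in particular, whether the fraction still tends to one. \\

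\noindent
{\bf Our Results and Techniques.}
We show that the fraction does not tend to one, and that the obstruction is the loss of a single good. Write $\mu_a$ for the maximin share of agent $a$ and $\gamma_a$ for her largest value for one good. For $n\ge \mathrm{poly}(1/\eps)$, our algorithm gives every agent a feasible bundle worth at least $(1-\eps)\mu_a-\gamma_a$, and gives all but $\eps n$ agents at least $(1-\eps)\mu_a$ (Theorem~\ref{thm:main}). Conversely, for every $k\ge3$ and $n\ge\max\{k,4\}$, there is an instance with unit values in which every share is $k$ and some agent must settle for $k-1$ goods (Theorem~\ref{thm:tight}). Hence, when $\gamma_a\le\mu_a/k$ for all agents, the optimal guarantee tends to exactly $1-1/k$ (Corollary~\ref{cor:limit}).

We obtain three further guarantees. With no assumption on the values, a $(1/2-\eps)$-$\MMS$ allocation exists for all large $n$ (Theorem~\ref{thm:half}). With common sizes and any number of agents, a constant above $1/2$ is achievable unless some good is worth about half of some agent's share (Theorem~\ref{thm:common}). With binary values, a greedy algorithm achieves the optimal factor $2/3$ (Theorem~\ref{thm:binary}). We do not determine the limit for unrestricted values; our results place it between $1/2$ and $2/3$.

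Our starting point is the analysis of the density greedy algorithm by Barman, Khan, Shyam, and Sreenivas~\cite{BKSS22}. To bound envy, they sort bundles by density (value per unit of size), cut them into prefixes, and use the fact that a denser piece of the same size is worth at least as much. We use the same comparison in the other direction: a denser piece of the same value takes no more room. Each agent sorts the goods of her maximin partition by density, cuts this order into segments, and draws one of her bundles at random. She then replaces the part of the bundle that lies in each segment by a request for equal value from the preceding segment. Any way of meeting these requests respects her budget, and each request is spread over so many goods that the total demand concentrates. Finally, deleting one short block from each drawn bundle leaves enough supply to meet all requests at once. This deletion is where the one good is lost. \\

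\noindent
{\bf Rounding for Packing Problems.}
Several of our tools are classical. Moving each group of a sorted list to its neighbor is the linear grouping of Fernandez de la Vega and Lueker~\cite{FL81}. We also use the configuration linear program~\cite{BS06}, the slots of Shmoys and Tardos~\cite{ST93}, and vertex rounding~\cite{LST90}. One could treat value and size as two linear constraints per agent and round iteratively, as G\"olz and Yaghoubizade~\cite{GY25} do for couples. That approach costs two goods per agent, and Theorem~\ref{thm:main} saves the second one. For the related problem of max-min packing into identical knapsacks with common values and sizes, Chen et al.~\cite{CHM26} give a $(2/3-\eps)$-approximation. \\

\noindent
{\bf Additional Related Work.}
The works on many agents without budgets~\cite{FG26,LLTWZ26} are the closest to ours in method. Rounding large values into few classes appears in~\cite{FG26}, and relaxing a good into a request for any better good appears in~\cite{LLTWZ26}. Both rely on the reduction to instances in which all agents rank the goods identically~\cite{BL16}. That reduction is not available here, since it does not preserve sizes. For envy-based fairness with budgets, allocations that are envy-free up to one good can now be computed in polynomial time~\cite{HMZ26,LT26}.

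\section{Notation and Preliminaries}
An instance consists of goods $[m]$ and agents $[n]$. Agent $a$ has a value $v_a(g)$ and a size $s_a(g)$ for each good $g$, and a budget $B_a$. All of these are nonnegative rationals, and values and sizes extend additively to bundles. A bundle $S$ is \emph{feasible} for $a$ if $s_a(S)\le B_a$. An \emph{allocation} $(A_1,\dots,A_n)$ consists of disjoint bundles, with $A_a$ feasible for $a$. Goods may remain unallocated.

We set $v_a(g)=0$ whenever $s_a(g)>B_a$, since such a good is of no use to $a$, and we write $\gamma_a\coloneqq\max_g v_a(g)$.

\begin{definition}[\MMS]
The \emph{maximin share} $\mu_a$ of agent $a$ is the largest number $t$ such that there are $n$ disjoint bundles, each feasible for $a$ and worth at least $t$ to her. An allocation is \emph{$\alpha$-\MMS} if $v_a(A_a)\ge\alpha\mu_a$ for all $a\in[n]$.
\end{definition}

For each agent we fix $n$ bundles that attain her share, and call them her \emph{parts}. Removing $j$ goods from the instance leaves at least $n-j$ of her parts intact.

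We will often \emph{trim} a collection of bundles, each worth at least $1$ to some agent. This means that we cap her value for every good at $1$ and replace each bundle by an inclusion-minimal subset of value at least $1$. A trimmed bundle has value between $1$ and $2$ and contains only goods of positive value. Any lower bound proved for the capped values also holds for the original ones.

\section{The Density Shift Algorithm}
\label{sec:algorithm}
This section presents Algorithm~\ref{alg:shift} ($\shift$) and proves the following guarantee. We then turn to unrestricted values, to two special cases, and to tightness.

\begin{theorem}
\label{thm:main}
For every $\eps\in(0,1)$ there is an integer $n_0(\eps)=O(\eps^{-16})$ such that, for any instance with $n\ge n_0(\eps)$ agents, Algorithm~\ref{alg:shift} runs in expected polynomial time and returns an allocation in which
\begin{enumerate}
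\item[(i)] $v_a(A_a)\ge(1-\eps)\mu_a-\gamma_a$ for every agent $a$, and
\item[(ii)] $v_a(A_a)\ge(1-\eps)\mu_a$ for all but at most $\eps n$ agents.
\end{enumerate}
\end{theorem}

Let $c$ be the largest number at most $\eps^2/160$ for which $1/(10c)$ is an integer, and set
\[
p\coloneqq10c,\qquad K\coloneqq c^{-2},\qquad \lambda\coloneqq c^4,\qquad \theta\coloneqq(1-c)^K,\qquad n_0(\eps)\coloneqq c^{-8}.
\]
Since $c\le1/160$, we have $\theta\le e^{-1/c}\le c^6$. Maximin partitions are hard to compute, so the algorithm works with a fractional substitute.

\begin{definition}[Plan]
A \emph{$t$-plan} for agent $a$ is a probability distribution over bundles that are feasible for $a$ and worth at least $t$ to her, under which each good is included with probability at most $(1+c)/n$.
\end{definition}

For example, a uniformly random part is a $\mu_a$-plan. The next proposition is proved in Appendix~\ref{app:proofs}.

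\begin{proposition}
\label{prop:plan}
In time polynomial in the input length and $1/c$, one can either certify that $\mu_a=0$, or compute a positive number $t_a\ge(1-c)\mu_a$ and a $t_a$-plan of polynomial support.
\end{proposition}

Agents certified to have $\mu_a=0$ receive nothing and play no further role. For every other agent, we divide her values by $t_a$ and trim the bundles of her plan. The following constructs are defined separately for each such agent, and we omit the subscript $a$ when it is clear. Let $C$ be a bundle drawn from the plan and let $x(g)\coloneqq\Pr[g\in C]\le(1+c)/n$. Only goods with $x(g)>0$ are considered.

For $j\in[K]$, \emph{class $j$} consists of the goods with $(1-c)^j<v(g)\le(1-c)^{j-1}$, and they have \emph{weight} $w(g)\coloneqq(1-c)^j$. \emph{Class $0$} consists of the goods with $v(g)\le\theta$, and they have weight $w(g)\coloneqq v(g)$. Thus $(1-c)v(g)\le w(g)\le v(g)$ for every good. The \emph{mass} of a set $S$ is
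\[
M(S)\coloneqq\sum_{g\in S}x(g)w(g)=\E\,[w(C\cap S)].
\]
The total mass is at most $2$, and a single good has mass at most $2/n\le c\lambda$.

\begin{definition}[Segments]
List each class in decreasing order of density, that is, in increasing order of $s(g)/w(g)$. Cut the list into consecutive \emph{segments}, closing a segment as soon as its mass reaches $\lambda$. Let $H$ be the union of the first segments of all classes. For any other segment $Q$, let $Q^-$ be the preceding segment in its class.
\end{definition}

Every segment has mass at most $(1+c)\lambda$, and every segment of the form $Q^-$ has mass at least $\lambda$.

Next, we split each bundle $C$ of the plan into $1/p$ \emph{blocks}. List the goods of $C$ in a fixed order, and let the position of a good be the total weight up to and including it. Positions lie in $(0,2]$. Block $i$ consists of the goods whose position lies in $(2p(i-1),2pi]$. Apart from its first good, a block has weight at most $2p$.

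The algorithm draws $C$, deletes the goods of $H$ and one random block, and calls the result $D$. Let $\ell$ be the weight of the first good in the deleted block, with $\ell=0$ if that block is empty. The agent is \emph{unlucky} if $\ell>\eps/2$. For each segment $Q$ that is not first in its class, she \emph{requests} weight $d(Q)\coloneqq w(D\cap Q)$ from $Q^-$. We spread this request over $Q^-$ by setting
\begin{equation}
\label{eq:z}
z(g)\coloneqq\frac{d(Q)}{M(Q^-)}\,x(g)\qquad\text{for all }g\in Q^-.
\end{equation}
For all other goods, $z(g)\coloneqq0$.

\begin{algorithm}
\caption{$\shift$ -- Given an instance with $n\ge n_0(\eps)$ agents, compute an allocation.}
\label{alg:shift}
\begin{algorithmic}[1]
\STATE For each agent, compute a plan (Proposition~\ref{prop:plan}), and from it her weights and segments.
\REPEAT
\FOR{each agent $a$, independently}
\STATE Draw $C_a$ from her plan, conditioned on $w_a(C_a\cap H_a)\le c$. \label{line:draw}
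\STATE Delete $H_a$ and a uniformly random block from $C_a$ to obtain $D_a$. Define $z_a$ by \eqref{eq:z}.
\ENDFOR
\STATE Let $O\coloneqq\{g:\sum_a z_a(g)>1-c\}$ be the set of overloaded goods.
\UNTIL{$\sum_a M_a(O)\le c\lambda$ and at most $\eps n$ agents are unlucky}
\STATE For each request $(a,Q)$, compute a set $G_{a,Q}\subseteq Q^-$ by bipartite matching (Lemma~\ref{lem:round}).
\RETURN the bundles $A_a\coloneqq\bigcup_Q G_{a,Q}$
\end{algorithmic}
\end{algorithm}

\subsection{Structural Properties of Shifted Requests}
The three lemmas in this subsection concern a single agent. The first is the density comparison. It lets the rest of the analysis ignore sizes.

\begin{lemma}
\label{lem:density}
If $G\subseteq Q^-$ and $w(G)\le d(Q)$, then $s(G)\le s(D\cap Q)$.
\end{lemma}
\begin{proof}
Let $r\coloneqq\max_{g\in Q^-}s(g)/w(g)$. By the order of the segments, every $h\in Q$ satisfies $s(h)\ge r\,w(h)$. Hence $s(G)\le r\,w(G)\le r\,w(D\cap Q)\le s(D\cap Q)$.
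\end{proof}

The next lemma bounds what the agent gives up when she passes from $C$ to $D$.

\begin{lemma}
\label{lem:loss}
The event conditioned on in Line~\ref{line:draw} has probability at least $1-2c$. We always have $w(D)\ge1-22c-\ell$, and the agent is unlucky with probability at most $\eps/4$.
\end{lemma}
\begin{proof}
There are at most $K+1$ classes, so $M(H)\le(K+1)(1+c)\lambda\le2c^2$. Markov's inequality gives $\Pr[w(C\cap H)>c]\le2c$.

The drawn bundle has $w(C)\ge1-c$. Deleting $H$ removes weight at most $c$, and deleting a block removes weight at most $2p+\ell=20c+\ell$. This gives the bound on $w(D)$.

Finally, $C$ has at most $4/\eps$ goods of weight above $\eps/2$, and each of them lies in the deleted block with probability $p$. So the agent is unlucky with probability at most $4p/\eps=40c/\eps\le\eps/4$.
\end{proof}

In return for this loss, her demand for every good is always small, and its expectation is below $1/n$.

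\begin{lemma}
\label{lem:demand}
For every good $g$, we have $z(g)\le4/(\lambda n)$ and $\E[z(g)]\le(1-5c)/n$.
\end{lemma}
\begin{proof}
We may assume that $g\in Q^-$ for some segment $Q$. The first bound follows from $d(Q)\le2$, $x(g)\le2/n$, and $M(Q^-)\ge\lambda$.

By Lemma~\ref{lem:loss}, the conditioning raises each inclusion probability by a factor of at most $1/(1-2c)$. Given $C$, each of its goods avoids the deleted block with probability $1-p$. Therefore $\E[d(Q)]\le\frac{1-p}{1-2c}M(Q)$. Since $M(Q)\le(1+c)M(Q^-)$, we obtain
\[
\E[z(g)]\le\frac{(1+c)^2(1-10c)}{(1-2c)\,n}\le\frac{1-8c}{(1-2c)\,n}\le\frac{1-5c}{n}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: $\shift$ loses one good}
We first show that the loop ends quickly, and then that all requests can be met together.

\begin{lemma}
\label{lem:loop}
Each iteration of the repeat-loop satisfies the exit condition with probability at least $1/2$.
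\end{lemma}
\begin{proof}
Fix a good $g$ and put $\beta\coloneqq c\lambda n/4$. By Lemma~\ref{lem:demand}, $0\le\beta z_a(g)\le c$, so $e^{\beta z_a(g)}\le1+(1+c)\beta z_a(g)$. The agents draw independently, and hence
\[
\E\Big[e^{\beta\sum_a z_a(g)}\Big]\le e^{(1+c)(1-5c)\beta}\le e^{(1-4c)\beta}.
\]
Markov's inequality gives $\Pr[g\in O]\le e^{-3c\beta}=e^{-3c^6n/4}$. The masses are fixed before the draws and sum to at most $2$ for each agent. Thus
\[
\E\Big[\sum_aM_a(O)\Big]\le2n\,e^{-3c^6n/4}\le2c^{-8}e^{-3/(4c^2)}\le\frac{c^5}{4}=\frac{c\lambda}{4}.
\]
The second inequality holds because the expression decreases in $n$ for $n\ge c^{-8}$, and the third because $c\le1/160$. So the first exit condition fails with probability at most $1/4$. By Lemma~\ref{lem:loss} and Markov's inequality, the second also fails with probability at most $1/4$.
\end{proof}

\begin{lemma}
\label{lem:round}
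If $\sum_aM_a(O)\le c\lambda$, then one can compute in polynomial time pairwise disjoint sets $G_{a,Q}\subseteq Q^-$, one for each request $(a,Q)$, such that
\begin{itemize}
\item $w_a(G_{a,Q})=d_a(Q)$ if $Q$ lies in a class $j\ge1$, and
\item $d_a(Q)-\theta\le w_a(G_{a,Q})\le d_a(Q)$ if $Q$ lies in class $0$.
\end{itemize}
\end{lemma}
\begin{proof}
For each request we have $M_a(Q^-\setminus O)\ge M_a(Q^-)-c\lambda\ge(1-c)M_a(Q^-)$. Define
\[
z'_a(g)\coloneqq\frac{d_a(Q)}{M_a(Q^-\setminus O)}\,x_a(g)\qquad\text{for }g\in Q^-\setminus O,
\]
and $z'_a(g)\coloneqq0$ for all other goods. Then $z'_a(g)\le z_a(g)/(1-c)$, so $\sum_az'_a(g)\le1$ for every good. Moreover,
\begin{equation}
\label{eq:weight}
\sum_{g\in Q^-}z'_a(g)\,w_a(g)=d_a(Q).
\end{equation}

For each request, pour the amounts $z'_a(g)$, $g\in Q^-$, into slots of capacity one, in decreasing order of weight. A good may be split between two consecutive slots, and the last slot may be only partly filled. Taken over all requests, this is a fractional matching between slots and goods that saturates every full slot. Bipartite matching is integral, so we can assign a distinct good to each full slot, namely a good with a positive amount in that slot. Let $G_{a,Q}$ be the set of goods assigned to the slots of the request $(a,Q)$.

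In a class $j\ge1$, all weights are equal. By \eqref{eq:weight}, the request fills exactly $|D_a\cap Q|$ slots, so $w_a(G_{a,Q})=d_a(Q)$.

In class $0$, the good assigned to a slot is at least as heavy as every good in the next slot. It therefore weighs at least as much as the fractional contents of that next slot. The first slot contains weight at most $\theta$, so \eqref{eq:weight} gives $w_a(G_{a,Q})\ge d_a(Q)-\theta$. While $w_a(G_{a,Q})>d_a(Q)$, we discard a good from $G_{a,Q}$. Each good weighs at most $\theta$, so the lower bound is preserved.
\end{proof}

We now complete the proof of Theorem~\ref{thm:main}. Since $1/c\le n$, Proposition~\ref{prop:plan} and Lemmas~\ref{lem:loop} and~\ref{lem:round} give expected polynomial running time. The returned bundles are disjoint. By Lemmas~\ref{lem:density} and~\ref{lem:round},
\[
s_a(A_a)\le\sum_Q s_a(D_a\cap Q)\le s_a(C_a)\le B_a,
\]
so they are also feasible.

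An agent makes at most $2/\lambda$ requests, since each is addressed to a different segment of mass at least $\lambda$. Rounding therefore costs her weight at most $2\theta/\lambda\le2c^2\le c$. Every good of $D_a$ lies outside $H_a$ and so contributes to a request. Lemma~\ref{lem:loss} now gives $w_a(A_a)\ge1-23c-\ell_a$. In the original units, this reads
\[
v_a(A_a)\ge(1-23c-\ell_a)\,t_a .
\]
Since $\ell_at_a\le\gamma_a$ and $t_a\ge(1-c)\mu_a$, every agent receives at least $(1-24c)\mu_a-\gamma_a$. An agent who is not unlucky receives at least $(1-24c-\eps/2)\mu_a$. As $24c\le\eps/2$, both parts of the theorem follow. \qed

\subsection{Fair Division with Unrestricted Values}
This subsection removes the dependence on $\gamma_a$.

\begin{theorem}
\label{thm:half}
For every $\eps\in(0,1/2)$ there is an integer $n_1(\eps)$ such that every instance with $n\ge n_1(\eps)$ agents has a $(1/2-\eps)$-$\MMS$ allocation.
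\end{theorem}

The natural approach is to hand out the goods worth half a share and apply Theorem~\ref{thm:main} to what remains. However, too few agents may remain for that theorem to apply. In this case we will be able to choose the remaining agents from a large pool, and the next lemma shows that a good choice exists.

\begin{lemma}
\label{lem:pool}
For every integer $q\ge1$ and every $\eta\in(0,1)$ there is an integer $N(q,\eta)$ with the following property. If each of $N(q,\eta)$ agents has $q$ disjoint feasible bundles of value at least $1$, then some $q$ of these agents can be given disjoint feasible bundles of value at least $1/2-\eta$, using only goods from those bundles.
\end{lemma}
\begin{proof}
Trim the bundles, so that the $q$ bundles of an agent are together worth at most $2q$. Let $\theta_0\coloneqq1$ and $\theta_{i+1}\coloneqq\eta\theta_i/(8q)$. For each agent there is an index $i<\lceil2q/\eta\rceil$ such that her goods with value in $(\theta_{i+1},\theta_i]$ are together worth at most $\eta$. Call a good in her bundles \emph{large} if its value exceeds $\theta_i$, and \emph{tiny} if its value is at most $\theta_{i+1}$. Call a bundle \emph{coarse} if its large goods are worth at least $(1-\eta)/2$, and \emph{fine} otherwise. The tiny goods in a fine bundle are worth at least $(1-\eta)/2$.

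By taking $N(q,\eta)$ large, we can find as many agents as we wish who have the same index $i$ and the same number $f$ of fine bundles. For each of them, let $U_a$ be the set of large goods in her coarse bundles, so that $|U_a|\le2q/\theta_i$. By the sunflower lemma~\cite{ER60}, any sufficiently long list of sets of bounded size contains arbitrarily many members whose pairwise intersections all equal one set, the \emph{core}. Apply this to the sets $U_a$. The core can be distributed among $q-f$ numbered coarse bundles in boundedly many ways, so we can select $q$ agents from the sunflower who all distribute it in the same way.

For $j\le q-f$, give the $j$th selected agent the large goods of her $j$th coarse bundle. These sets are disjoint and feasible, each is worth at least $(1-\eta)/2$, and together they contain at most $2q/\theta_i$ goods.

If $f\ge1$, let each of the other $f$ selected agents take a $1/f$ fraction of every unallocated tiny good in her fine bundles. This fractional assignment uses each good at most once and respects the budgets. It gives each of these agents value at least
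\[
\frac{1-\eta}{2}-\frac{2q}{\theta_i}\,\theta_{i+1}=\frac12-\frac{3\eta}{4}.
\]
Consider the polytope of all fractional assignments of these tiny goods that satisfy the same $f$ budget constraints and $f$ value bounds. It is a product of simplices, one for each good, intersected with $2f$ halfspaces. A vertex of this polytope lies in a face of the product of dimension at most $2f$, so it assigns at most $2f$ goods fractionally. Discarding those goods costs each agent at most $2f\theta_{i+1}\le\eta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
If all shares are zero, there is nothing to prove. Otherwise, replace each agent with a zero share by a copy of an agent with a positive share; the replaced agent will simply receive nothing. Scale the values so that $\mu_a=1$ for all $a$. Put
\[
n_0\coloneqq n_0(\eps),\qquad R\coloneqq\lceil12n_0^2/\eps\rceil,\qquad N\coloneqq\max_{q<n_0}N(q,\eps/2),\qquad n_1(\eps)\coloneqq2Rn_0+2N.
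\]

Call a good \emph{big} for $a$ if $v_a(g)\ge1/2$, and take a maximum matching of agents to goods that are big for them. Let $k$ be the number of unmatched agents, and let $G$ be the set of unmatched goods. Only $n-k$ goods are matched, so every agent has at least $k$ parts inside $G$. By maximality, no good in $G$ is big for an unmatched agent.

If $k\ge n_0$, apply Theorem~\ref{thm:main} to the unmatched agents and the goods in $G$. Each of these agents receives at least $(1-\eps)-1/2$, and we are done. So assume that $1\le k<n_0$. Call an unmatched agent \emph{rich} if $G$ contains $R$ disjoint feasible bundles that are each worth at least $1/2$ to her, and \emph{poor} otherwise. Let $q$ be the number of poor agents.

\smallskip\noindent
\emph{Poor agents can be replaced.} Consider a poor agent, and suppose that $r$ of her parts contain no big good. Each of her other $n-r$ parts contains a big good, which must be matched. So at most $r$ matched goods lie in those $r$ parts, and at least $r/2$ of these parts contain at most one matched good. Such a part retains value at least $1/2$ inside $G$. As the agent is poor, $r<2R$, and so she has more than $n-2R$ big goods.

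Hence, if $q\ge1$, at least $n-2Rk\ge2N$ goods are big for all poor agents. These goods are matched, and we call their holders \emph{candidates}. For each candidate, fix and trim $q$ of her parts inside $G$. If $q=0$, there are no candidates.

\smallskip\noindent
\emph{Rich agents can be served cheaply.} A rich agent values every good in $G$ below $1/2$, so we can shrink her $R$ bundles to have values in $[1/2,1]$. Let each rich agent pick one of them uniformly and independently, and keep those goods in it that no other rich agent picks. Any fixed good is picked with probability at most $k/R$.

The expected value that the rich agents lose to collisions is at most $k^2/R$ in total. The expected value of the picked goods within the $q$ parts of a candidate is at most $2k^2/R$. Since $3k^2/R\le\eps/4$, there is an outcome in which the total loss of the rich agents, plus the average loss of the candidates, is at most $\eps/4$. Fix this outcome. Each rich agent has value at least $1/2-\eps/4$. If $q=0$, we are done.

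Otherwise, at least half of the candidates lose at most $\eps/2$. So at least $N$ candidates have $q$ disjoint feasible bundles of value at least $1-\eps/2$ among the unpicked goods of $G$. By Lemma~\ref{lem:pool}, some $q$ of them can be given disjoint feasible bundles of these goods, each worth at least $(1-\eps/2)(1/2-\eps/2)\ge1/2-\eps$. They pass their matched goods to the $q$ poor agents, and all other matched agents keep theirs.
\end{proof}

\subsection{Fair Division with Common Sizes}
When the sizes are common, instances with few agents are covered by the following result of Hummel~\cite{Hum24}. His argument is recalled in Appendix~\ref{app:proofs}.

\begin{proposition}
\label{prop:hummel}
Every instance with $k$ agents and common sizes has a $k/(2k-1)$-$\MMS$ allocation.
\end{proposition}

Together with Theorem~\ref{thm:main}, it shows that only goods worth about half a share can prevent a constant above $1/2$.

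\begin{theorem}
\label{thm:common}
For every $\eta\in(0,1/2)$ there is a $\delta>0$ with the following property. Consider an instance with common sizes and any number of agents, in which no value $v_a(g)$ lies strictly between $(1/2-\eta)\mu_a$ and $(1/2+\eta)\mu_a$. Then it has a $(1/2+\delta)$-$\MMS$ allocation.
\end{theorem}
\begin{proof}
Ignore agents with a zero share, and scale the other shares to $1$. While some remaining agent values a remaining good at $1/2+\eta$ or more, give her that good and remove both. Suppose that $k\ge1$ agents remain. Each has at least $k$ intact parts and values every remaining good at most $1/2-\eta$.

Let $n_0\coloneqq n_0(\eta/2)$. If $k\ge n_0$, Theorem~\ref{thm:main} gives each remaining agent at least $(1-\eta/2)-(1/2-\eta)=1/2+\eta/2$. If $k<n_0$, Proposition~\ref{prop:hummel} gives each at least $k/(2k-1)>1/2+1/(4n_0)$. So $\delta\coloneqq\min\{\eta/2,\,1/(4n_0)\}$ suffices.
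\end{proof}

\subsection{Fair Division in Binary Instances}
Suppose that $v_a(g)\in\{0,1\}$ for all $a$ and $g$, while the sizes are agent specific. Here the greedy rule of~\cite{BKSS22} suffices, provided that turns follow a back-and-forth order. The agents take turns in rounds, in the order $1,\dots,n$ in odd rounds and $n,\dots,1$ in even rounds. On her turn, an agent considers her densest remaining good, that is, her smallest remaining good of value $1$. She takes it if it fits in her remaining budget, and passes otherwise. The process stops after $m$ rounds.

\begin{theorem}
\label{thm:binary}
For binary values and any number of agents, this algorithm gives agent $a$ value at least $\mu_a$ if $\mu_a\le2$, and at least $\mu_a-1$ otherwise. In particular, it computes a $2/3$-$\MMS$ allocation in polynomial time.
\end{theorem}
\begin{proof}
Fix agent $a$, and list her goods of value $1$ as $e_1,e_2,\dots$ in increasing order of size. There are at least $\mu_an$ of them. If $t\le\mu_an$ and the $t$th turn overall is hers, then one of $e_1,\dots,e_t$ is still available. So the good she considers has size at most $s_a(e_t)$. Every good of value $1$ fits on its own, which settles the case $\mu_a=1$.

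Suppose that $\mu_a=2$. Her first two turns are the $a$th and the $(2n+1-a)$th. Among the goods in her $n$ disjoint feasible pairs, at least $a$ have index at least $2n+1-a$. Either two of these are paired with each other, or they have $a$ distinct partners, one of which has index at least $a$. In both cases $s_a(e_a)+s_a(e_{2n+1-a})\le B_a$. So she takes a good on both turns.

Suppose that $\mu_a\ge3$. Her $j$th turn is among the first $jn$ turns, and
\[
\sum_{j=1}^{\mu_a-1}s_a(e_{jn})\le\frac1n\sum_{t=n+1}^{\mu_an}s_a(e_t)\le B_a .
\]
The last inequality holds because her parts contain at least $\mu_an$ goods of value $1$ and have total size at most $nB_a$. So she takes a good on each of her first $\mu_a-1$ turns.
\end{proof}

\subsection{Tightness of the Analysis}
We now show that the loss of one good cannot be avoided, however many agents there are. The construction adapts the row-and-column counterexamples for additive valuations~\cite{KPW18,FST21}. We perturb sizes rather than values, so that an arbitrarily small excess costs an agent an entire good.

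\begin{theorem}
\label{thm:tight}
For all integers $k\ge3$ and $n\ge\max\{k,4\}$, there is an instance with $n$ agents in which every good has value $1$ for every agent, every maximin share is $k$, and every allocation gives some agent at most $k-1$ goods.
\end{theorem}
\begin{proof}
Take a bipartite graph whose two sides are copies of $\mathbb{Z}_n$, and join left vertex $i$ to the right vertices $i,i+1,\dots,i+k-1$. This graph is connected and $k$-regular. Its $kn$ edges are the goods. A \emph{row} is the set of edges at a left vertex, and a \emph{column} is the set of edges at a right vertex. Let $\mathcal{S}$ be the affine space of size vectors under which every row and every column has size $1$. It contains the constant vector $1/k$.

We claim that, if a set $S$ of $k$ edges has size $1$ throughout $\mathcal{S}$, then $S$ is a row or a column. Indeed, the indicator of $S$ is then a linear combination of the indicators of rows and columns. So there is a function $\varphi$ on the vertices such that, for each edge with left end $i$ and right end $j$, the difference $\varphi(i)-\varphi(j)$ is $1$ if the edge is in $S$ and $0$ otherwise. Let $I$ and $J$ be the sets of left and right vertices at which $\varphi$ is maximal.

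All neighbors of $J$ lie in $I$. Hence exactly $k(|I|-|J|)$ edges leave $I\cup J$, and all of them belong to $S$. At least one edge leaves, because the graph is connected and $\varphi$ is not constant. It follows that $|I|=|J|+1$ and that $S$ is the set of leaving edges. If $J$ is empty, then $S$ is a row. Otherwise, $J$ has at least $\min\{n,|J|+k-1\}$ neighbors. Since $k\ge3$, this forces $|I|=n$, and $S$ is the column of the one right vertex outside $J$. This proves the claim.

We can therefore choose a positive rational vector $s\in\mathcal{S}$ and a number $\Delta>0$ such that $|s(S)-1|\ge\Delta$ for every set $S$ of $k$ edges that is neither a row nor a column.

In a connected bipartite graph, any prescribed row sums and column sums with equal totals can be realized by numbers on the edges. Let $u$ be a rational vector whose row sums are all $0$, and whose column sums are all $1$ except for one that equals $1-n$. Define $u'$ in the same way, with rows and columns exchanged. Let $\xi>0$ be a sufficiently small rational. Two agents have sizes $s+\xi u$, the other $n-2\ge2$ agents have sizes $s+\xi u'$, and all budgets are $1$. For the first type, all rows are feasible but only one column is. For the second type, all columns are feasible but only one row is. Since there are $kn$ goods, every maximin share equals $k$.

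Suppose that every agent receives at least $k$ goods. Then the bundles partition the edges into sets of exactly $k$ edges. Under $s$, each bundle has size at most $1+O(\xi)$, and these sizes sum to $n$. For small enough $\xi$, each size thus differs from $1$ by less than $\Delta$, so each bundle is a row or a column. If some row is used, then no column that meets it is used, and so every row that meets such a column is used. By connectivity, the bundles are either all rows or all columns. In either case, at least two agents would have to receive the same bundle, a contradiction.
\end{proof}

Taking $k=3$ shows that Theorem~\ref{thm:binary} is optimal for every $n\ge4$, and that the constant in Theorem~\ref{thm:half} cannot exceed $2/3$. Combining Theorems~\ref{thm:main} and~\ref{thm:tight} gives the exact limit for goods of bounded value.

\begin{corollary}
\label{cor:limit}
Fix an integer $k\ge3$. Let $\alpha_k(n)$ be the supremum of all $\alpha$ such that every $n$-agent instance with $\gamma_a\le\mu_a/k$ for all $a$ has an $\alpha$-$\MMS$ allocation. Then
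\[
1-\frac1k-O\big(n^{-1/16}\big)\;\le\;\alpha_k(n)\;\le\;1-\frac1k\qquad\text{for all }n\ge\max\{k,4\}.
\]
\end{corollary}

\section{Conclusion and Future Work}
With many agents, generalized assignment constraints leave the maximin share attainable up to one good and a vanishing error, and the loss of that good is necessary. Shifting requests toward denser goods is what makes this possible: it turns each budget into a family of constraints that a bipartite matching can satisfy.

For unrestricted values, we have only shown that the limiting guarantee lies between $1/2$ and $2/3$. The difficulty comes from a part that consists of two goods, each worth half the share. Such a part has no block that an agent could give up while keeping more than half. The same goods are the only obstacle to a constant above $1/2$ under common sizes. It would also be interesting to know whether the guarantee in part (i) of Theorem~\ref{thm:main} holds for every number of agents.

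\appendix
\section{Missing Proofs from Section \ref{sec:algorithm}}
\label{app:proofs}

\subsection{Proof of Proposition \ref{prop:plan}}
If all of the agent's values are zero, then $\mu_a=0$. Otherwise, let $v_{\min}$ be her smallest positive value. For a guess $\tau>0$, cap her values at $\tau$ and round them down to multiples of $c\tau/(2m)$. Let $\mathcal{C}$ be the family of feasible bundles whose rounded value is at least $(1-c/2)\tau$. This family contains every feasible bundle of true value at least $\tau$. Consider the packing program
\[
\max\Big\{\sum_{C\in\mathcal{C}}y_C\ :\ \sum_{C\ni g}y_C\le1\ \text{ for all }g\in[m],\quad y\ge0\Big\}.
\]
If $\tau\le\mu_a$, her parts show that the optimum is at least $n$.

We use the following standard result~\cite{PST95,GK07}. Suppose that, for any nonnegative prices on the goods, a cheapest member of $\mathcal{C}$ can be approximated by a fully polynomial-time approximation scheme. Then the program can be solved within a factor of $1+c$ in time polynomial in the input length and $1/c$, and the solution has polynomial support.

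Such a scheme exists here. For accuracy $\sigma$, guess the highest price $\pi$ in a cheapest bundle and discard the goods of higher price. If $\pi>0$, round the remaining prices down to multiples of $\sigma\pi/m$. There are polynomially many pairs of total rounded price and total rounded value, and dynamic programming finds a bundle of minimum size for each pair. Among the feasible bundles found that have enough rounded value, take one of least rounded price. Its price exceeds the optimum by at most $\sigma\pi$, and the optimum is at least $\pi$.

Call the guess successful if the computed solution has $\sum_Cy_C\ge n/(1+c)$. In that case, normalizing $y$ gives a $t$-plan with $t=(1-c/2)\tau$. Every guess $\tau\le\mu_a$ is successful. We try $\tau=(1-c/2)^i\,v_a([m])$ for $i=0,1,\dots$, and stop at the first success or when $\tau<(1-c/2)v_{\min}$. This takes polynomially many guesses. If $\mu_a>0$, then $v_{\min}\le\mu_a\le v_a([m])$, so the first success has $\tau\ge(1-c/2)\mu_a$, and hence $t\ge(1-c)\mu_a$. If no guess is successful, then $\mu_a=0$. \qed

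\subsection{Proof of Proposition \ref{prop:hummel}}
The argument is that of~\cite{Hum24}. It uses a lemma of Aigner-Horev and Segal-Halevi~\cite{AS22}: if a nonempty set of agents in a bipartite graph has at least as many neighboring bundles as members, then there is a nonempty matching in which no unmatched agent is adjacent to a matched bundle.

Ignore agents with a zero share, scale the other shares to $1$, and put $\alpha\coloneqq k/(2k-1)$. We maintain that the bundles handed out so far each have additive value below $\alpha$ for every remaining agent. Suppose that $j<k$ agents have been served, and consider a remaining agent with the smallest budget. If $j+1$ of her parts had fallen below value $\alpha$, then $j\alpha>(j+1)(1-\alpha)$. This would give $\alpha>(j+1)/(2j+1)\ge k/(2k-1)$, a contradiction. So at least $k-j$ of her parts still have value at least $\alpha$ among the remaining goods.

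The sizes are common, so these reduced parts are feasible for every remaining agent. Join each remaining agent to those that she values at $\alpha$ or more, and hand out the bundles of a matching given by the lemma. At least one more agent is served, and the invariant is preserved. \qed

\end{document}
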